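\documentclass[a4paper,10pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand \n{\nabla}
\newcommand \ka{\kappa}
\newcommand \Rn{\mathbb R^n}
\newcommand \cZ{\mathcal Z}
\newcommand \cK{\mathcal K}
\newcommand \cV{\mathcal V}
\newcommand \cD{\mathcal D}
\newcommand \id{\mathrm{id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\Tr}{Tr}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Riemannian manifolds whose Jacobi operator has eigenvalues of constant multiplicities}
\author{Claude}
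\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed Riemannian manifold of dimension $n \ne 2,4,8,16$ is flat or locally rank-one symmetric if, at every point, the \emph{number} of distinct eigenvalues of the Jacobi operator $R_X$ does not depend on the unit vector $X$. In contrast to the Osserman Conjecture, nothing is assumed about the eigenvalues themselves. The assertion is false locally, and false for complete manifolds and for closed orbifolds. The same method proves the conjecture of Schmidt, Shankar and Spatzier on manifolds of spherical rank at least $n-2$, in a pointwise form which needs no curvature bound.
\end{abstract}

\section{Introduction}\label{s:intro}

An algebraic curvature tensor $R$ in a Euclidean space $\Rn$ defines two families of operators: the skew-symmetric operators $R(X,Y)$, and the symmetric \emph{Jacobi operators} $R_X: Y \mapsto R(Y,X)X$. Our sign convention is such that the unit sphere has the curvature tensor $R^1(X,Y)Z=\<Y,Z\>X-\<X,Z\>Y$. By the eigenvalues of $R_X$ we always mean those of its restriction to $X^\perp$. The tensor $R$ is \emph{IP} if the spectrum of $R(X,Y)$ is the same for all orthonormal $X,Y$, and is \emph{Osserman} if the spectrum of $R_X$ is the same for all unit $X$. We consider a much weaker condition.

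\begin{definition*}
An algebraic curvature tensor has \emph{constant multiplicities} if the number of distinct eigenvalues of $R_X$ is the same for all $X \ne 0$. A Riemannian manifold has \emph{constant multiplicities} if its curvature tensor at every point does (the number may depend on the point).
\end{definition*}

All manifolds below are smooth and connected.

\begin{example}\label{ex:sym}
Osserman tensors have constant multiplicities. So do flat spaces and rank-one symmetric spaces.
\end{example}

\begin{example}\label{ex:A}
Let $\cZ$ be a space of dimension $\nu$ with a nondegenerate, possibly indefinite, inner product, and let $A$ be a $\cZ$-valued two-form on $\Rn$. Denote $A_X=A(X,\cdot):\Rn \to \cZ$, and let $A_X^*$ be its adjoint. For $\ka \in \mathbb R$, define an algebraic curvature tensor $R=\ka R^1+Q$ by
\begin{equation}\label{eq:Q}
\<Q(X,Y)Z,W\>=\<A(Y,Z),A(X,W)\>-\<A(X,Z),A(Y,W)\>-2\<A(X,Y),A(Z,W)\>,
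\end{equation}
or equivalently, by $Q_X=3A_X^*A_X$. By O'Neill's formula \cite{ON}, the base of a Riemannian submersion from a space of constant curvature $\ka$ has a curvature tensor of this form. If $\nu=1$, $n \ge 4$, and $A$ is nondegenerate, then $R$ has constant multiplicities $n-2$ and $1$. It is Osserman only if $A$ is a multiple of an orthogonal complex structure.
\end{example}

\begin{example}\label{ex:quot}
Let $m \ge 2$, and let $\mathbb R$ act on $\mathbb C^m \times \mathbb R$ by the screw motions $(w,s) \mapsto (e^{it}w,s+t)$. The quotient is a complete manifold whose curvature tensor is as in Example~\ref{ex:A}, with $\ka=0$, $\nu=1$ and a nondegenerate $A$. Its curvature tends to zero at infinity, so it is not locally symmetric. In the same way, the quotient of $S^{2m+1} \subset \mathbb C^{m+1}$ by a circle acting with arbitrary positive weights is a closed orbifold with constant multiplicities.
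\end{example}

The central question about these operators is whether a condition on their spectrum determines the metric. For the skew-symmetric operator, IP manifolds of dimension $n \ge 4$ were classified in \cite{IP,GLS,G}, with the last case $n=7$ settled by Nikolayevsky \cite{N7}. For the Jacobi operator, the Osserman Conjecture asserts that a manifold on which the spectrum of $R_X$ is constant is flat or locally rank-one symmetric. Chi \cite{Chi} proved it for $n=4$ and for $n$ not divisible by $4$, and Nikolayevsky \cite{N8,N} for all $n \ne 16$. When $n \ne 2,4,16$, the spectrum may be allowed to depend on the point.

In both problems the proof begins with a topological step, which only uses the multiplicities, while the subsequent steps depend on the constancy of the eigenvalues. For the skew-symmetric operator this is unavoidable: on every strictly convex hypersurface, $R(X,Y)$ has rank $2$ for all $X \nparallel Y$. Example~\ref{ex:quot} suggests that the same holds for the Jacobi operator. Our main result is that on a closed manifold the multiplicities suffice.

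\begin{theorem}\label{t:main}
A closed Riemannian manifold of dimension $n \ne 2,4,8,16$ with constant multiplicities is flat or locally rank-one symmetric.
\end{theorem}

In fact, only one multiplicity has to be constant.

\begin{theorem}\label{t:one}
Let $M^n$, $n \ge 5$, be a closed Riemannian manifold. Suppose that for every $x \in M^n$ there is an integer $\nu(x)<n/3$ such that, for all nonzero $X \in T_xM^n$, the operator $R_X$ has an eigenvalue of multiplicity exactly $n-1-\nu(x)$. Then $M^n$ is flat or locally rank-one symmetric.
\end{theorem}

When $\nu \le 1$ and the eigenvalue is a positive constant, the multiplicity may also be allowed to jump.

\begin{theorem}\label{t:rank}
Let $M^n$, $n \ge 4$, be a complete Riemannian manifold such that, for every unit vector $X$, the number $1$ is an eigenvalue of $R_X$ of multiplicity at least $n-2$. Then the universal cover of $M^n$ is the unit sphere or the complex projective space of holomorphic curvature $4$.
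\end{theorem}

A manifold has \emph{spherical rank} at least $k$ if every geodesic $\gamma$ carries $k$ orthonormal parallel normal fields, each spanning with $\gamma'$ a plane of curvature $1$. If the sectional curvature is at least $1$, such fields are eigenvectors of $R_{\gamma'}$. Schmidt, Shankar and Spatzier \cite{SSS} conjectured the following statement. They proved it for odd $n$ (which covers $n=3$), for K\"ahler manifolds, for metrics on spheres of dimension $n \ne 6$, and under the Raki\'c duality principle.

\begin{corollary*}
A complete Riemannian manifold $M^n$, $n \ge 3$, of sectional curvature at least $1$ and spherical rank at least $n-2$ is locally isometric to a round sphere or to a complex projective space.
\end{corollary*}

The work closest to Theorem~\ref{t:main} is that of Andreji\'c \cite{An}. He introduced \emph{$k$-root manifolds}, on which every $R_X$ has exactly $k$ eigenvalues, and studied the case $k=2$ for $n$ not divisible by $4$. Theorem~\ref{t:main} classifies closed $k$-root manifolds for all $k$ and all $n \ne 2,4,8,16$. In dimension $2$ the condition is vacuous. We do not know if Theorem~\ref{t:main} holds for $n=4,8,16$; Theorem~\ref{t:one} covers a multiplicity at least $5$ for $n=8$, and at least $10$ for $n=16$.

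The use of unique factorization to linearize a polynomial matrix of small rank is due to Nikolayevsky \cite{N7,N}, and our Lemma~\ref{l:A} follows the scheme of \cite{N}. For $\nu=1$ and an eigenvalue independent of $X$, the form \eqref{eq:Q} of the curvature tensor is known from \cite{SSS,SSS2}. The new part of the argument is a converse to O'Neill's formula: we show that \eqref{eq:Q} forces the differential equations of a submersion from a space of constant curvature, and for $\ka>0$ we reconstruct the submersion.

Theorems~\ref{t:main} and~\ref{t:one} are proved in Section~\ref{s:proof}, and Theorem~\ref{t:rank} in Section~\ref{s:rank}. At the end of that section we answer a question from \cite{N7} on three-dimensional IP manifolds.

\section{Proof of Theorems~\ref{t:main} and~\ref{t:one}}\label{s:proof}

We need two topological facts. For $n=2^{4p+q}(2l+1)$, with $0 \le q \le 3$, let $\rho(n)=8p+2^q$.

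\begin{fact}[\cite{Ad}, {\cite[\S 27]{St}}]\label{f:adams}
If $TS^{n-1}$ has a continuous subbundle of rank $r \le (n-1)/2$, then $r<\rho(n)$.
\end{fact}

\begin{fact}[\cite{H}]\label{f:hopf}
If there is a bilinear map $\mathbb R^r \times \mathbb R^s \to \mathbb R^d$ without zero divisors, then $(x+y)^d=0$ in $\mathbb Z_2[x,y]/(x^r,y^s)$.
\end{fact}

Theorem~\ref{t:main} follows from Theorem~\ref{t:one} by the topological argument of \cite{Chi}. Let $n \ge 3$, $n \ne 4,8,16$. Then $m=\rho(n)-1$ satisfies $3m<n-1$. If the number of distinct eigenvalues is constant, the eigenspaces form subbundles of $TS^{n-1}$. By Fact~\ref{f:adams}, any sum of multiplicities is at most $m$ or at least $n-1-m$. If all the multiplicities were at most $m$, some sum of them would lie in $(m,2m]$, which is impossible. So one of them is $n-1-\nu$, with $\nu \le m<n/3$. For odd $n$ we get $\nu=0$, and the curvature is constant by Schur's Theorem. For even $n$, Theorem~\ref{t:one} applies.

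The proof of Theorem~\ref{t:one} has four parts. In Section~\ref{ss:alg} we show that the curvature tensor has the form given in Example~\ref{ex:A}. In Section~\ref{ss:diff} we find that $\ka$ is constant and that $A$ satisfies a system of equations which can be integrated along geodesics. If $\ka \le 0$, its only bounded solutions have $\n A=0$ (Section~\ref{ss:neg}). If $\ka>0$, the holonomy bundle of an auxiliary connection turns out to be a round sphere which fibers over the manifold (Section~\ref{ss:pos}).

\subsection{Algebraic curvature tensors}\label{ss:alg}

\begin{lemma}\label{l:div}
Let $L_Y:\mathbb R^\nu \to \mathbb R^d$ depend linearly on $Y \in \Rn$. Suppose that for every $z \ne 0$ the map $Y \mapsto L_Yz$ has rank greater than $2\nu$. Then $L_Y$ is injective for generic $Y$. If a polynomial map $F:\Rn \to \mathbb R^d$ satisfies $F(Y) \in \Range L_Y$ on a nonempty open set, then $F(Y)=L_Yf(Y)$ for a unique polynomial map $f$.
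\end{lemma}

\begin{proof}
Complexify. For a nonzero $z \in \mathbb C^\nu$, the maps $Y \mapsto L_Yz$ and $Y \mapsto L_Y\bar z$ have the same rank, and some linear combination of them has rank greater than $2\nu$. So each has rank at least $\nu+1$. Hence the set of $Y \in \mathbb C^n$ for which $L_Y$ is not injective has codimension at least $(\nu+1)-(\nu-1)=2$, and the $\nu \times \nu$ minors of $L_Y$ have no common factor. By Cramer's rule, $F=Lf$ for a unique rational map $f$, whose product with each of these minors is polynomial. As the polynomial ring is a UFD, $f$ is polynomial.
\end{proof}

We will use the following computation twice. Let $T_X$ be a symmetric operator on $\Rn$ whose entries are quadratic forms in $X$, and whose rank is the same for all $X \ne 0$. Fix $X_0 \ne 0$, and denote $K=\Ker T_{X_0}$, $I=K^\perp$. Relative to the decomposition $\Rn=I \oplus K$,
$$
T_{X_0+Y}=\begin{pmatrix}P&B\\ B^t&C\end{pmatrix}, \qquad P=P_0+P_1+P_2, \quad B=B_1+B_2, \quad C=C_1+C_2,
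$$
where the subscript is the degree in $Y$, and $P_0$ is invertible. For small $Y$ the rank condition gives $C=B^tP^{-1}B$. Comparing the terms of degree one and two, we get
\begin{equation}\label{eq:schur}
B^tP^{-1}B=C=B_1^tP_0^{-1}B_1, \qquad \<T_YW,W\>=\<P_0^{-1}B_1(Y)W,B_1(Y)W\> \quad \text{for } W \in K.
\end{equation}

In the next two lemmas, $n \ge 5$, $1 \le \nu<n/3$, and $R$ is an algebraic curvature tensor such that every $R_X$, $X \ne 0$, has an eigenvalue $\ka(X)$ of multiplicity exactly $n-1-\nu$. Note that $n>2\nu+2$.

\begin{lemma}\label{l:kappa}
$\ka(X)=\ka\|X\|^2$ for some $\ka \in \mathbb R$.
\end{lemma}

\begin{proof}
Decompose $t^{-1}\det(t-R_X)$ into irreducible factors in $\mathbb R[X,t]$, monic in $t$. For generic $X$, the product of the distinct factors has simple roots. So one factor occurs with multiplicity $n-1-\nu>(n-1)/2$, and is therefore linear in $t$. It follows that $\ka(X)$ is a quadratic form. Adding a multiple of $R^1$ to $R$, we can assume it to be positive definite. Then $T_X=R_X-\ka(X)\,\id$ has rank $\nu+1$ on $\Rn$ for all $X \ne 0$.

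We claim that every vector $W$ belongs to $\Ker T_X$ for some $X \ne 0$. The spaces $\Ker T_X \subset X^\perp$ form a bundle $\xi$ over $\mathbb RP^{n-1}$, and $\xi^\perp$ contains the tautological line bundle. The total Stiefel--Whitney classes $w(\xi)$ and $w(\xi^\perp)$ are polynomials in the generator $x \in H^1(\mathbb RP^{n-1};\mathbb Z_2)$, of degrees at most $n-1-\nu$ and $\nu+1$. The second one is divisible by $1+x$. Their product in $\mathbb Z_2[x]$ is thus nonconstant and equals $1$ modulo $x^n$, so its degree is $n$. Hence $w_{\nu+1}(\xi^\perp) \ne 0$, and the projection of $W$ to $\xi^\perp$ vanishes somewhere, as claimed.

Let $\|W\|=1$. By the claim and \eqref{eq:schur}, the quadratic form $Y \mapsto \<T_YW,W\>=\<R_WY,Y\>-\ka(Y)$ has rank at most $\nu+1$. So does the form $\<T_WY,Y\>=\<R_WY,Y\>-\ka(W)\|Y\|^2$. Their difference has rank at most $2\nu+2<n$, so $\ka(W)$ is an eigenvalue of the quadratic form $\ka$. Thus $\ka$ takes finitely many values on the unit sphere, and is constant there.
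\end{proof}

\begin{lemma}\label{l:A}
The tensor $Q=R-\ka R^1$ has the form \eqref{eq:Q}, where $\dim\cZ=\nu$ and $A_X$ is surjective for all $X \ne 0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:schur} to $T_X=Q_X$, which has rank $\nu$. For a nonzero $W \in K$, the quadratic form $Y \mapsto \<Q_YW,W\>=\<Q_WY,Y\>$ has rank $\nu$, so the map $Y \mapsto B_1(Y)W$ is onto $I$. Hence, for a nonzero $z \in I$, the map $Y \mapsto B_1(Y)^tz$ has rank $\dim K=n-\nu>2\nu$, and Lemma~\ref{l:div} applies to $L=B_1^t$.

For small generic $Y$, the first equation of \eqref{eq:schur} shows that $\Range B^t=\Range B_1^t$. So $B^t=B_1^t(\id+N)$, where $N=N(Y)$ is linear in $Y$. Substituting this into \eqref{eq:schur} we find $P=(\id+N)^tP_0(\id+N)$. The quadratic terms of $P$, $B$ and $C$ now give
$$
Q_Y=\begin{pmatrix}N^tP_0N&N^tB_1\\ B_1^tN&B_1^tP_0^{-1}B_1\end{pmatrix}=A_Y^tP_0^{-1}A_Y, \qquad \text{where } A_Y=\begin{pmatrix}P_0N(Y)&B_1(Y)\end{pmatrix}.
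$$
Take $\cZ=I$, with the inner product $\frac13\<P_0^{-1}\cdot,\cdot\>$. As $\rk Q_Y=\nu$, the operator $A_Y$ is surjective for $Y \ne 0$. Then $Q_YY=0$ implies $A_YY=0$, so $A$ is a two-form.
\end{proof}

\subsection{The differential equations}\label{ss:diff}

With Section~\ref{s:rank} in mind, we work here under a weaker assumption on $A$. Call $A$ \emph{ample} if the two-form $A^z=\<z,A\>$ has rank greater than $3\nu$ for every nonzero $z \in \cZ$. The form in Lemma~\ref{l:A} is ample, as all its $A^z$ are nondegenerate.

Let $A$ be ample, and denote $\cK_X=\Ker A_X$. A vector $X$ is \emph{regular} if $A_X$ is surjective. A pair $(X,Y)$ is \emph{null} if $A(X,Y)=0$, and a null pair is \emph{good} if the map $(A_X,A_Y):\Rn \to \cZ \oplus \cZ$ is surjective. We have the following properties.
\begin{enumerate}
\item[(i)] Generic vectors are regular. A bilinear form vanishing on all the null pairs $(X,Y)$ with a regular $X$ equals $A^z$ for some $z$.
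\item[(ii)] For every $X$, the vectors $A(Y,Z)$ with $Y,Z \in \cK_X$ span $\cZ$.
\item[(iii)] If $X$ is regular, the pair $(X,Y)$ is good for generic $Y \in \cK_X$.
\end{enumerate}
Property (i) is Lemma~\ref{l:div} with $L_X=A_X^*$. For $z \ne 0$, the restriction of $A^z$ to $\cK_X$ has rank greater than $\nu$, which gives (ii). The union of the kernels of these restrictions over all $z \ne 0$ has positive codimension in $\cK_X$. For $Y$ outside this union, $A_Y$ maps $\cK_X$ onto $\cZ$, which gives (iii).

In the rest of Section~\ref{ss:diff}, $U$ is a connected Riemannian manifold on which $R=\ka R^1+Q$, where $\ka$ is a smooth function and, at every point, $Q$ has the form \eqref{eq:Q} with an ample $A$ and the same $\nu \ge 1$. We assume that either $n>2\nu+2$, or $\ka$ is constant.

The data $\cZ$ and $A$ can be chosen smoothly on all of $U$. Indeed, by (i), the forms $A^z$ at a point are precisely the two-forms $\beta$ such that $\beta(X,\Ker Q_X)=0$ whenever $\rk Q_X=\nu$. Finitely many $X$ suffice to cut out this $\nu$-dimensional space, and their smooth extensions cut it out at the nearby points. So these spaces form a smooth bundle. We take $\cZ$ to be its dual and $A$ to be the tautological form. The inner product is smooth, since it is determined by $Q_X$ for one regular $X$.

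\begin{lemma}\label{l:bianchi}
The function $\ka$ is constant. There exist a metric connection $\n$ on $\cZ$ and a one-form $S$ with values in the self-adjoint endomorphisms of $\cZ$ such that
\begin{equation}\label{eq:nA}
(\n_ZA)(X,Y)=-S_ZA(X,Y)+S_XA(Y,Z)+S_YA(Z,X).
\end{equation}
\end{lemma}

\begin{proof}
Start with any metric connection on $\cZ$. By \eqref{eq:Q}, $\<Q(Z,Y)Y,X\>=3\<A(Z,Y),A(X,Y)\>$. Consider the second Bianchi identity
\begin{equation}\label{eq:B}
\<\big((\n_ZR)(X,Y)+(\n_XR)(Y,Z)+(\n_YR)(Z,X)\big)Y,X\>=0.
\end{equation}
If $n>2\nu+2$, any unit vector $Z$ can be included in an orthonormal triple $X,Y,Z$ in which all the pairs are null. For such a triple $Q$ contributes nothing to \eqref{eq:B}, and we get $Z(\ka)=0$. So $\ka$ is constant. For arbitrary vector fields with zero covariant derivative at a point, \eqref{eq:B} then reads
\begin{equation}\label{eq:B2}
Z\<A(X,Y),A(X,Y)\>+X\<A(Y,Z),A(X,Y)\>+Y\<A(Z,X),A(X,Y)\>=0.
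\end{equation}
For a null pair $(X,Y)$ this gives $\<A_YZ,(\n_XA)(X,Y)\>=\<A_XZ,(\n_YA)(X,Y)\>$ for all $Z$. So $(\n_XA)(X,Y)=0$ for good pairs, and by (iii), for all regular $X$ and all $Y \in \cK_X$. By Lemma~\ref{l:div}, $(\n_XA)(X,\cdot)=\theta_XA_X$ for a unique, hence smooth, one-form $\theta$ with values in $\mathrm{End}(\cZ)$. Changing the metric connection, we can remove the skew-adjoint part of $\theta$. Put $S=-\theta/2$.

The difference $\Psi(Z,X,Y)$ between the two sides of \eqref{eq:nA} now vanishes for $Z=X$, so $\Psi$ is a $\cZ$-valued three-form. On substitution into \eqref{eq:B2} the terms containing $S$ cancel, which leaves $4\<\Psi(Z,X,Y),A(X,Y)\>=0$. Polarizing in $Y$, we see that $\Psi(Z,X,Y)=0$ when $X$ is regular and $Y \in \cK_X$. By (i), $\Psi(Z,\cdot,\cdot)=C_ZA$ for some $C_Z \in \mathrm{End}(\cZ)$. But $C_ZA_Z=\Psi(Z,Z,\cdot)=0$, so $C_Z=0$ for regular $Z$. Hence $\Psi=0$.
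\end{proof}

Introduce a second connection $D=\n-S$ on $\cZ$. The cyclic sum of \eqref{eq:nA} gives
\begin{equation}\label{eq:dA}
d^DA=0.
\end{equation}
Let $R^\n$ and $R^D$ be the curvatures of the two connections on $\cZ$.

\begin{lemma}\label{l:ricci}
For every $X$,
\begin{equation}\label{eq:riccati}
(\n_XS)_X+S_X^2=A_XA_X^*-\ka\|X\|^2\,\id.
\end{equation}
For every good pair $(X,Y)$,
\begin{equation}\label{eq:RD}
\begin{gathered}
R^D(X,Y)=-\tfrac12\big([S_X,S_Y]+A_XA_Y^*-A_YA_X^*\big),\\
R^\n(X,Y)-A_XA_Y^*+A_YA_X^*=3R^D(X,Y).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a good pair, which we can take to be orthonormal. Denote $a=A_X$, $b=A_Y$ and $H(X,Y)=(\n_XS)_Y+S_XS_Y$. By \eqref{eq:nA},
\begin{gather*}
(\n_XA)_X=-2S_Xa,\\
(\n_YA)_X=-S_Ya-S_Xb-S_{(\cdot)}A(X,Y), \qquad (\n_XA)_Y=-S_Ya-S_Xb+S_{(\cdot)}A(X,Y).
\end{gather*}
Since both $A(X,Y)$ and $(\n_XA)(X,Y)$ vanish, differentiating once more we get
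$$
(\n^2_{X,Y}A-\n^2_{Y,X}A)_X=\big(2H(Y,X)-H(X,Y)\big)a-H(X,X)b.
$$
By \eqref{eq:Q}, $R(X,Y)=\ka R^1(X,Y)+a^*b-b^*a$, and $a,b$ vanish on both $X$ and $Y$. So by the Ricci identity, the same expression equals
$$
\big(R^\n(X,Y)+ab^*\big)a+(\ka-aa^*)b.
$$
As the pair is good, the coefficients of $a$ and of $b$ can be equated separately. Those of $b$ give \eqref{eq:riccati} for regular $X$, hence for all $X$. Polarizing, $H(X,Y)+H(Y,X)=ab^*+ba^*$. The coefficients of $a$ then give
$$
R^\n(X,Y)=-\tfrac32\,d^\n S(X,Y)-\tfrac32[S_X,S_Y]-\tfrac12(ab^*-ba^*).
$$
Here $d^\n S(X,Y)$ is self-adjoint and all the other terms are skew-adjoint, so $d^\n S(X,Y)=0$. As $R^D(X,Y)=R^\n(X,Y)-d^\n S(X,Y)+[S_X,S_Y]$, equations \eqref{eq:RD} follow.
\end{proof}

Let $\gamma(t)$ be a unit speed geodesic in $U$. Trivialize $TU$ and $\cZ$ along $\gamma$ by $\n$-parallel frames, and denote $a=A_{\gamma'}$, $s=S_{\gamma'}$, with initial values $a_0,s_0$. By \eqref{eq:nA} and \eqref{eq:riccati},
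\begin{equation}\label{eq:ode}
a'=-2sa, \qquad s'+s^2+\ka=aa^*.
\end{equation}
Let $E(t)$ be the $D$-parallel translation, so that $E'=sE$ and $E(0)=\id$. Denote $G=E^*E$.

\begin{lemma}\label{l:G}
Let $\sigma$ be the solution of $\sigma''+\ka\sigma=0$ with $\sigma(0)=0$, $\sigma'(0)=1$. Then
\begin{equation}\label{eq:G}
G=(\sigma'+\sigma s_0)^2+\sigma^2a_0a_0^*, \qquad \det(aa^*)=\det(a_0a_0^*)\,(\det G)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:ode} we find successively $G'=2E^*sE$, $G''=2E^*(aa^*+s^2-\ka)E$ and $G'''=-4\ka G'$. The right-hand side of the first equation of \eqref{eq:G} solves this third order equation with the same initial data. The second equation holds because $(\det aa^*)'=-4\Tr s\,\det aa^*$ and $(\det G)'=2\Tr s\,\det G$.
\end{proof}

\subsection{Constancy of $\nu$, and the case $\ka \le 0$}\label{ss:neg}

Let $M^n$ satisfy the assumptions of Theorem~\ref{t:one}, and let $\nu=\max\nu(x)$. If $\nu=0$, the curvature is constant, so assume $\nu \ge 1$. The set where $\nu(x)=\nu$ is open; let $U$ be one of its components. On $U$ the function $\ka$ of Lemma~\ref{l:kappa} is smooth, being an eigenvalue of constant multiplicity. By Lemma~\ref{l:A}, Section~\ref{ss:diff} applies, and $\ka$ is constant on $U$.

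Suppose a geodesic starting in $U$ first leaves it at $t=t_1$. For $t<t_1$, the product of the $\nu$ nonzero eigenvalues of $Q_{\gamma'}=3a^*a$ is $3^\nu\det(aa^*)$, which is bounded away from zero by \eqref{eq:G}. So at $t=t_1$ the eigenvalue $\ka$ still has multiplicity exactly $n-1-\nu$. Hence $\gamma(t_1) \in U$, a contradiction. Thus $U=M^n$.

Now let $\ka \le 0$. By \eqref{eq:ode}, the space $\cK_{\gamma'}=\Ker a$ is parallel along any geodesic $\gamma$. For parallel fields $Y,Z \in \cK_{\gamma'}$, equation \eqref{eq:nA} gives $A(Y,Z)'=-sA(Y,Z)$, and so $\<Ez,A(Y,Z)\>$ is constant for every $z$. By (ii), the length of the restriction of $A^\zeta$ to $\cK_X$ is a norm of $\zeta \in \cZ$. It depends continuously on $X$ in the unit tangent bundle, which is compact, and we have just seen that this norm of $Ez$ is constant along $\gamma$. Therefore $\<Gz,z\>=\<Ez,Ez\>$ is bounded on $\mathbb R$.

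For $\ka \le 0$, a bounded solution of $G'''=-4\ka G'$ is constant. So $S=0$. Then $\n A=0$ by \eqref{eq:nA}, and $M^n$ is locally symmetric. By \eqref{eq:riccati}, $A_XA_X^*=\ka\,\id$ for unit $X$. This operator is invertible, so $\ka<0$, and the eigenvalues of $R_X$ are $\ka$ and $4\ka$. The curvature is negative, so the rank is one.

\subsection{The case $\ka>0$}\label{ss:pos}

After scaling and passing to the universal cover, it remains to prove the following.

\begin{proposition}\label{p:pos}
Let $M^n$ be complete and simply connected, and let $1 \le \nu<n/3$. Suppose that at every point $Q=R-R^1$ has the form \eqref{eq:Q}, with $\dim\cZ=\nu$ and with $A_X$ surjective for all $X \ne 0$. Then $M^n$ is a complex or quaternionic projective space of curvature between $1$ and $4$.
\end{proposition}

Section~\ref{ss:diff} applies with $U=M^n$ and $\sigma=\sin t$. All nonzero vectors are regular, so by (iii), equations \eqref{eq:RD} hold for all null pairs.

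\begin{lemma}\label{l:pos}
The inner product on $\cZ$ is positive definite. In particular, the sectional curvature is at least $1$, and $M^n$ is compact.
\end{lemma}

\begin{proof}
Suppose $\<\zeta,\zeta\><0$. As $n>\nu$, there is a unit vector $X$ with $S_X\zeta=0$. Along the geodesic in the direction $X$, the form $\<Gz,z\>=\<Ez,Ez\>$ has the same index as $\cZ$. At $t=\pi/2$ it equals $\<S_Xz,S_Xz\>+\|A_X^*z\|^2$, by \eqref{eq:G}. So $S_X$ maps any negative subspace of this form injectively to a negative subspace of $\cZ$. But $\Range S_X \subset \zeta^\perp$, and the index of $\zeta^\perp$ is smaller than that of $\cZ$.
\end{proof}

On the orthogonal sum $\cV=\mathbb Re \oplus TM^n \oplus \cZ$, where $e$ is a unit section, define a metric connection $\cD$ by
$$
\cD_Xe=X, \qquad \cD_XY=\n_XY-\<X,Y\>e+A(X,Y), \qquad \cD_Xz=\n_Xz-A_X^*z.
$$
If $M^n$ is a quotient of a sphere, this is the derivative of the ambient Euclidean space in the horizontal directions. Using \eqref{eq:Q} we find its curvature:
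\begin{equation}\label{eq:RcD}
\begin{split}
R^\cD(X,Y)e&=2A(X,Y),\\
\<R^\cD(X,Y)Z,W\>&=-2\<A(X,Y),A(Z,W)\>,\\
\<R^\cD(X,Y)Z,z\>&=\<(\n_XA)(Y,Z)-(\n_YA)(X,Z),z\>=2\<S_ZA(X,Y),z\>,\\
\<R^\cD(X,Y)z,z'\>&=\<(R^\n(X,Y)-A_XA_Y^*+A_YA_X^*)z,z'\>.
\end{split}
\end{equation}
We want to show that $R^\cD$ vanishes on null pairs. The next lemma, an argument of Bott--Samelson type, is needed for this only when $n \le 4\nu$.

\begin{lemma}\label{l:loops}
$n$ is divisible by $\nu+1$.
\end{lemma}

\begin{proof}
We first find the conjugate points along a unit speed geodesic $\gamma$. For a section $J=Y+z$ along $\gamma$, with $Y \perp \gamma'$ and $z \in \cZ$, denote $\eta=z'-sz+2aY$. By \eqref{eq:ode},
$$
\cD_t^2J+J=(Y''+Y+3a^*aY-2a^*\eta)+(\eta'+s\eta).
$$
Trivialize $\cV$ along $\gamma$ by a $\cD$-parallel frame. Taking $J=Ez$ we see that $\cD_t^2J+J=0$, so $\cZ_{\gamma(t)}$ consists of the vectors $(\cos t+s_0\sin t)z-\sin t\;a_0^*z$, with $z \in \cZ_{\gamma(0)}$. Taking $J=\sin t\;W$, with a tangent vector $W \perp \gamma'(0)$, we get $\eta(0)=0$, hence $\eta=0$. So the tangent component $Y$ of $J$ is the Jacobi field with $Y(0)=0$, $Y'(0)=W$.

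It follows that $t=\pi$ is a conjugate point of multiplicity $n-1$. For $0<t<\pi$, we have $Y(t)=0$ if and only if $W=-a_0^*z$ with $s_0z=-\cot t\;z$. So the conjugate points in $(0,\pi)$ have total multiplicity $\nu$. By Morse theory \cite{M}, the loop space $\Omega M^n$ has no cohomology in the degrees $i$ with $\nu<i<n+\nu-1$.

The algebra $H^*(\Omega M^n;\mathbb Q)$ is free graded commutative. Its generators correspond to those of the Sullivan minimal model of $M^n$, with the degree lowered by one \cite{FHT}. It has no generators in the above range of degrees. It also has no generators of even degree at most $\nu$, since a power of such a generator would fall in that range. So all the generators of the minimal model of degree less than $n+\nu$ have even degree at most $\nu+1$, and hence have zero differential. The polynomial algebra on them maps to $H^*(M^n;\mathbb Q)$ bijectively in the degrees below $n+\nu$, and injectively in degree $n+\nu$.

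In particular, this algebra contains a monomial of degree $n$. Its product with a generator of degree $d \le \nu$ would be a nonzero class of degree $n+d$, which is impossible. So all these generators have degree $\nu+1$.
\end{proof}

\begin{lemma}\label{l:flat}
$R^\cD(X,Y)=0$ for all null pairs $(X,Y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:RD} and \eqref{eq:RcD}, it suffices to prove this for $R^D$. If $\nu=1$, it follows from the first equation of \eqref{eq:RD}. Let $\nu \ge 2$, and suppose that for some linear functional $\lambda$ on $\cZ$ and some $X \ne 0$, the two-form $\beta=\lambda \circ R^D$ with values in $\cZ^*=\cZ$ has the following property: the restriction of $\beta(X,\cdot)$ to $\cK_X$ has rank $r \ge 1$. Let $\cZ'$ be the range of this restriction, and $\cK'$ its kernel, so that $r \le \nu$ and $\dim\cK'=n-\nu-r$.

By \eqref{eq:dA}, $R^D \wedge A=0$. Applying $\lambda$ and evaluating on $X$, $Y \in \cK_X$ and $Z,W \in \cK'$, we get $\<\beta(X,Y),A(Z,W)\>=0$. Hence $(z,Z) \mapsto A_Z^*z$ is a bilinear map without zero divisors,
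$$
\cZ' \times \cK' \to (\cK')^\perp, \qquad \text{that is,} \quad \mathbb R^r \times \mathbb R^{n-\nu-r} \to \mathbb R^{\nu+r}.
$$
In particular, $n \le 2\nu+2r \le 4\nu$. As $n>3\nu \ge 2\nu+2$, Lemma~\ref{l:loops} gives $n=3(\nu+1)$. The spaces $\Range A_X^*$ form a subbundle of $TS^{n-1}$, so $\nu+1 \le \rho(n)=\rho(\nu+1)$ by Fact~\ref{f:adams}. Thus $\nu$ is $3$ or $7$. Then all the binomial coefficients of $(x+y)^{2\nu+1}$ are odd, including that of $x^{r-1}y^{n-\nu-r-1}$. Since $\nu+r<2\nu+1$, this contradicts Fact~\ref{f:hopf}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pos}]
By Lemma~\ref{l:flat} and (i), $R^\cD(X,Y)=\phi(A(X,Y))$ for a bundle map $\phi:\cZ \to \mathfrak{so}(\cV)$. By \eqref{eq:RcD}, $\phi(z)e=2z$, so $\phi$ is injective. Let $\psi$ be the covariant derivative of $\phi$ with respect to $D$ and $\cD$. The Bianchi identity for $\cD$ and \eqref{eq:dA} give $\psi \wedge A=0$. Evaluating on $X$ and $Y,Z \in \cK_X$, we get $\psi_XA(Y,Z)=0$, and so $\psi=0$ by (ii).

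Thus $\phi(\cZ)$ is a parallel subbundle of $\mathfrak{so}(\cV)$ spanned by the values of the curvature. Fix $x \in M^n$. By the Ambrose--Singer Theorem, the holonomy group $\mathcal H$ of $\cD$ at $x$ is a connected Lie group with the Lie algebra $\phi(\cZ_x)$, of dimension $\nu$.

Let $\mathcal P \to M^n$ be the holonomy bundle, whose points are the parallel translations $u:\cV_x \to \cV_y$. It is a connected principal $\mathcal H$-bundle. Define an equivariant map to the unit sphere of $\cV_x$ by
$$
F:\mathcal P \to S^{n+\nu}, \qquad F(u)=u^{-1}e.
$$
Its differential sends the horizontal lift of $X$ to $u^{-1}X$, and the vertical vector $\phi(z)u$ to $-2u^{-1}z$. So $F$ is a local diffeomorphism. In the metric induced by $F$, the group $\mathcal H$ acts isometrically and $\mathcal P \to M^n$ is a Riemannian submersion. As the quotient $M^n$ is compact, $\mathcal P$ is complete. Hence $F$ is a covering, and so an isometry.

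It follows that $\mathcal H$ is compact, acts freely and orthogonally on $S^{n+\nu}$, and $M^n=S^{n+\nu}/\mathcal H$. For a free action, every weight of a maximal torus is injective, so the torus is a circle and the weights are $\pm1$. Therefore $\mathcal H$ is $S^1$ or $S^3$, acting by multiplication by complex or quaternionic scalars.
\end{proof}

This completes the proof of Theorems~\ref{t:one} and~\ref{t:main}.

\section{Manifolds with an eigenvalue of multiplicity $n-2$}\label{s:rank}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
We can assume $M^n$ to be simply connected. Let $Q=R-R^1$. The proof has four steps.

\smallskip
\noindent\textbf{Step 1.} At every point, $Q$ has the form \eqref{eq:Q} with $\cZ=\mathbb R$ and the inner product $\pm zz'$.

The symmetric matrix $Q_X$ has rank at most one over the UFD $\mathbb R[X]$. So $Q_X=f(X)p(X)p(X)^t$ for a polynomial $f$ and a polynomial vector $p$ \cite[Fact 1]{N7}. If $Q \ne 0$, the equation $Q_XX=0$ gives $\<p(X),X\>=0$, so $p$ is not constant. Comparing the degrees, we see that $f$ is constant and $p$ is a skew-symmetric linear map.

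The two-form $A$ is determined by $Q$ up to sign, and depends continuously on it in this sense. So the set where $\rk A \ge 4$ is open.

\smallskip
\noindent\textbf{Step 2.} If $\rk A \le 2$ everywhere, then $Q=0$.

This is the standard nullity argument \cite{F,Ma}. On the open set where $Q \ne 0$, the nullity distribution $\Delta=\Ker A$ of $Q$ has its minimal dimension $n-2$. It is therefore totally geodesic, with complete leaves. Along a unit speed geodesic in a leaf, the splitting tensor $C_T=-(\n T)^{\Delta^\perp}$ on $\Delta^\perp$ satisfies $C'=C^2+\id$. As the solution exists for all time, $C_T$ has no real eigenvalues for any unit $T \in \Delta$. But $\dim\Delta \ge 2$ and $\dim\Delta^\perp=2$, so $C_T$ is symmetric for some unit $T$, a contradiction.

So either $M^n$ is the unit sphere, or the set where $\rk A \ge 4$ is nonempty. Let $U$ be a component of this set. On $U$ the form $A$ is ample and $\ka=1$, so Section~\ref{ss:diff} applies, with a scalar one-form $S$. Along a geodesic in $U$, equation \eqref{eq:nA} takes the form
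\begin{equation}\label{eq:A'}
A'=-sA+a \wedge S.
\end{equation}

\noindent\textbf{Step 3.} The form $A$ is nondegenerate on $U$.

Suppose $a_0=0$ for some geodesic. While the geodesic stays in $U$, we have $a=0$ by \eqref{eq:ode}, $E=\cos t+s_0\sin t$ by \eqref{eq:G}, and $A(t)=A(0)/E(t)$ by \eqref{eq:A'}. So it cannot leave $U$ before the first positive zero of $\cos t+s_0\sin t$. The curvature is then unbounded on a finite segment of a geodesic, which contradicts completeness.

\smallskip
\noindent\textbf{Step 4.} $U=M^n$.

By Step 3, $a \wedge A \ne 0$ at the initial point of any geodesic starting in $U$. By \eqref{eq:ode} and \eqref{eq:A'}, $(a \wedge A)'=-3s\,a \wedge A$, so the three-form $G^{3/2}a \wedge A$ is parallel. As $G$ is bounded, $a \wedge A$ stays away from zero. At a first point outside $U$ we would have $\rk A \le 2$, hence $a \wedge A=0$. So there is no such point.

\smallskip
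The theorem now follows from Proposition~\ref{p:pos}, with $\nu=1$.
\end{proof}

In dimension three, manifolds on which all the Jacobi operators at a point have a common eigenvalue are abundant. Among them are the IP manifolds whose Ricci tensor has rank one: if $2f$ is the nonzero principal Ricci curvature, then $f$ is an eigenvalue of $R_X$ for every unit $X$. Nikolayevsky asked in \cite[Section 3]{N7} whether such analytic metrics depend on functions of two variables. The answer is affirmative. It follows from the classical treatment of the Cauchy problem for Einstein's equations with a scalar field.

\begin{proposition}\label{p:IP}
Every analytic surface $(\Sigma,h)$ with nowhere vanishing Gauss curvature $K$ is locally isometric to an integral surface of $\Ker\Ric$ in an analytic three-manifold whose Ricci tensor has rank one.
\end{proposition}

\begin{proof}
Let $\varepsilon=-\mathrm{sign}\,K$. We look for a metric $g=dt^2+h_t$ and a function $u$ such that the tensor $\mathcal E=\Ric-\varepsilon\,du \otimes du$ vanishes. Let the index $0$ refer to $t$, and $i,j$ to coordinates on $\Sigma$. The equations $\mathcal E_{ij}=0$ and $\Delta_gu=0$ form a Cauchy--Kovalevskaya system for $h_t$ and $u$. Solve it with the data
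$$
h_t=h, \qquad \partial_th_t=0, \qquad u=0, \qquad \partial_tu=\sqrt{2|K|} \qquad \text{at } t=0.
$$
The Codazzi and Gauss equations give $\Ric_{0i}=0$ and $\Ric_{00}=-2K$ at $t=0$, so $\mathcal E$ vanishes there. Since $u$ is harmonic, the contracted Bianchi identity gives $\mathrm{div}\,\mathcal E=\frac12d\Tr\mathcal E$. This is a homogeneous linear Cauchy--Kovalevskaya system for $\mathcal E_{00}$ and $\mathcal E_{0i}$, so $\mathcal E=0$. The surface $t=0$ is a level set of $u$, as required.
\end{proof}

The germ of the integral surface through a point is an isometry invariant of the germ of $g$, and germs of surfaces up to isometry depend on one function of two variables.

\begin{thebibliography}{99}

\bibitem{Ad}
J.F.Adams, Vector fields on spheres,
Ann. of Math. \textbf{75} (1962), 603--632.

\bibitem{An}
V.Andreji\'c, Two-root Riemannian manifolds,
Mediterr. J. Math. \textbf{20} (2023).

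\bibitem{Chi}
Q.-S.Chi, A curvature characterization of certain locally rank-one symmetric spaces,
J. Differential Geom. \textbf{28} (1988), 187--202.

\bibitem{FHT}
Y.F\'elix, S.Halperin, J.-C.Thomas, Rational homotopy theory,
Graduate Texts in Mathematics \textbf{205}, Springer-Verlag, New York, 2001.

\bibitem{F}
D.Ferus, Totally geodesic foliations,
Math. Ann. \textbf{188} (1970), 313--316.

\bibitem{G}
P.Gilkey, Riemannian manifolds whose skew-symmetric curvature operator has constant eigenvalues II,
in: Differential Geometry and Applications, Masaryk Univ., Brno, 1999, 73--87.

\bibitem{GLS}
P.Gilkey, J.Leahy, H.Sadofsky, Riemannian manifolds whose skew-symmetric curvature operator has constant eigenvalues,
Indiana Univ. Math. J. \textbf{48} (1999), 615--634.

\bibitem{H}
H.Hopf, Ein topologischer Beitrag zur reellen Algebra,
Comment. Math. Helv. \textbf{13} (1941), 219--239.

\bibitem{IP}
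S.Ivanov, I.Petrova, Riemannian manifold in which the skew-symmetric curvature operator has pointwise constant eigenvalues,
Geom. Dedicata \textbf{70} (1998), 269--282.

\bibitem{Ma}
R.Maltz, The nullity spaces of curvature-like tensors,
J. Differential Geom. \textbf{7} (1972), 519--523.

\bibitem{M}
J.Milnor, Morse theory,
Annals of Mathematics Studies \textbf{51}, Princeton University Press, 1963.

\bibitem{N7}
Y.Nikolayevsky, Riemannian manifolds of dimension $7$ whose skew-symmetric curvature operator has constant eigenvalues,
arXiv:math/0311429.

\bibitem{N8}
Y.Nikolayevsky, Osserman manifolds of dimension $8$,
Manuscripta Math. \textbf{115} (2004), 31--53.

\bibitem{N}
Y.Nikolayevsky, Osserman Conjecture in dimension $n \ne 8,16$,
Math. Ann. \textbf{331} (2005), 505--522.

\bibitem{ON}
B.O'Neill, The fundamental equations of a submersion,
Michigan Math. J. \textbf{13} (1966), 459--469.

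\bibitem{SSS}
B.Schmidt, K.Shankar, R.Spatzier, Positively curved manifolds with large spherical rank,
Comment. Math. Helv. \textbf{91} (2016), 219--251.

\bibitem{SSS2}
B.Schmidt, K.Shankar, R.Spatzier, Almost isotropic K\"ahler manifolds,
J. Reine Angew. Math. \textbf{767} (2020), 1--16.

\bibitem{St}
N.Steenrod, The topology of fibre bundles,
Princeton University Press, 1951.

\end{thebibliography}
\end{document}
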